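\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\h{\mathcal{H}}
\def\K{\mathcal{K}}
\def\Y{\mathcal{Y}}
\def\G{\mathcal{G}}
\def\R{\mathcal{R}}
\def\cL{\mathcal{L}}
\def\M{\mathcal{M}}
\def\e{\epsilon}
\def\one{\mathbf{1}}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\ex}{ex}

\begin{document}
\title{Minimum $d$-degree thresholds for $\Y_{k,b}$-tiling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Y_{k,b}$ be the $k$-uniform hypergraph formed by two edges with exactly $b$ common vertices. For all $k\ge3$ and $1\le b,d\le k-1$, we find the minimum $d$-degree threshold for a perfect $\Y_{k,b}$-tiling of a large hypergraph. The formula is exact. It consists of explicit binomial sums and, for some parameters, a Tur\'an-type term of lower order. The case $(k,b,d)=(3,2,1)$ is the theorem of Han and Zhao on $\mathcal C_4^3$-tiling. We also determine the asymptotic $d$-degree threshold for almost perfect tilings by any complete $k$-partite $k$-uniform hypergraph. The main new tool is a sharp tail inequality for weighted sums of order statistics.
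\end{abstract}

\maketitle

\section{Introduction}

A \emph{$k$-graph} $\h$ is a family of $k$-element subsets, called edges, of a vertex set $V(\h)$. The degree $\deg(S)$ of a set $S$ counts the edges that contain it, and $\delta_d(\h)$ is the least degree of a $d$-set. For a $k$-graph $\G$, a \emph{$\G$-tiling} is a collection of vertex-disjoint copies of $\G$. It is \emph{perfect}, or a \emph{$\G$-factor}, if it covers every vertex. When $|V(\G)|$ divides $n$, we write $t_d(n,\G)$ for the least $t$ such that $\delta_d(\h)\ge t$ forces a $\G$-factor in an $n$-vertex $k$-graph $\h$.

Let $\Y_{k,b}$ consist of two $k$-edges that share exactly $b$ vertices, so that $\Y_{3,2}=\mathcal C_4^3$. Han and Zhao \cite{HZ}, and independently Czygrinow \cite{Cz}, proved that for large $n\in4\mathbb N$,
\begin{equation}\label{eq:HZ}
t_1(n,\mathcal C_4^3)=\binom{n-1}2-\binom{3n/4}2+\frac{3n}8+
\begin{cases}1&\text{if }8\mid n,\\-1/2&\text{otherwise.}\end{cases}
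\end{equation}
The codegree thresholds $t_{k-1}(n,\Y_{k,b})$, $b\ge1$, were found by Czygrinow, DeBiasio and Nagle \cite{CDN}, Gao, Han and Zhao \cite{GHZ}, and Yu and Hou \cite{YH}. Almost perfect $\Y_{k,b}$-tilings were obtained for some smaller $d$ in \cite{GHSW,HSW}. For complete $k$-partite $k$-graphs, the asymptotic threshold is due to Mycroft \cite{My} when $d=k-1$, and to Han, Zang and Zhao \cite{HZZ} when $(k,d)=(3,1)$. Lang \cite{Lang} extended the latter work, and showed that every asymptotic tiling threshold is the maximum of a space, a divisibility and a covering threshold. Recently, after the proof of Feige's conjecture \cite{Fu,NW}, Han, Lu, Wang and Yuan \cite{HLWY} settled the perfect matching problem for all $k$ and $d$. In this paper we extend \eqref{eq:HZ} to all $k$, $b$ and $d$.

Throughout, $k\ge3$, $1\le d\le k-1$ and $r=k-d$. We denote by $\K$ the complete $k$-partite $k$-graph with parts of sizes $a_1\le\dots\le a_k$, and put $m=a_1+\dots+a_k$. For $j\in[r]$ let
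\[
s_j=a_1+\dots+a_j,\qquad p_j=s_j/m,\qquad \alpha_j=\Pr(\Bin(r,p_j)\ge j).
\]
Let $\alpha=\max_{j\in[r]}\alpha_j$ and $J=\{j\in[r]:\alpha_j=\alpha\}$. For $n\in m\mathbb N$ define
\[
D_j(x,y)=\sum_{i=j}^r\binom xi\binom{y-d}{r-i},\qquad
\Delta_j(n)=D_j(p_jn-1,\,n-p_jn+1).
\]
Thus $\Delta_j(n)=(\alpha_j+o(1))\binom nr$.

When we discuss $\Y=\Y_{k,b}$, we take $\K$ to have $b$ parts of size one and $k-b$ parts of size two. Then $\Y$ is a spanning subgraph of $\K$, and
\[
m=2k-b,\qquad s_j=\max\{j,2j-b\}.
\]
Call an $n$-vertex $k$-graph a \emph{$j$-barrier} if it has a set $A$ of $p_jn-1$ vertices such that every copy of $\Y$ has at least $s_j$ vertices in $A$. We write the largest minimum $d$-degree of a $j$-barrier as $\Delta_j(n)+c_j(n)$. Finally, $\ex_d(N,\Y)$ is the largest minimum $d$-degree of a $\Y$-free $k$-graph on $N$ vertices.

\begin{theorem}[Main Result]\label{thm:main}
Let $k\ge3$ and $1\le b,d\le k-1$. For all sufficiently large $n\in(2k-b)\mathbb N$,
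\begin{equation}\label{eq:main}
t_d(n,\Y_{k,b})=1+\max_{j\in J}\bigl(\Delta_j(n)+c_j(n)\bigr).
\end{equation}
Every $j\in J$ satisfies $j=1$ or $j>b$, and
\begin{enumerate}[\upshape(i)]
\item $c_1(n)=\ex_d(n-n/m+1,\Y_{k,b})$;
\item $c_j(n)=0$ if $b<j\le k-b$;
\item $0\le c_j(n)=O(n^{j-d-1})=O(n^{r-2})$ if $j>\max\{b,k-b\}$.
\end{enumerate}
In particular, $t_d(n,\Y_{k,b})=(\alpha+o(1))\binom nr$.
\end{theorem}

If $d\ge k-b$, and so for every $d$ when $b=k-1$, we have $J=\{1\}$. With $N=n-n/m+1$, the theorem then reads
\[
t_d(n,\Y_{k,b})=\binom{n-d}{k-d}-\binom{N-d}{k-d}+\ex_d(N,\Y_{k,b})+1.
\]
The value of $\ex_1(N,\mathcal C_4^3)$ computed in \cite{HZ} turns this into \eqref{eq:HZ}. For small $b$ the extremal examples are of a different kind. For instance, for large $n$,
\[
t_1(n,\Y_{3,1})=\binom{3n/5-1}2+1,\qquad
t_1(n,\Y_{4,1})=\binom{3n/7-1}3+\frac{4n}7\binom{3n/7-1}2+1.
\]
In the first case $J=\{1,2\}$, $\Delta_2(n)-\Delta_1(n)=n/5$, and $c_1(n)=O(1)$ by Theorem~\ref{thm:FF}. In the second case $(\alpha_1,\alpha_2,\alpha_3)=(127,135,125)/343$.

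We do not evaluate the terms in (i) and (iii) in general. The first contains the existence problem for designs: when $b=k-1$ it is at most $\frac1r\binom{N-d}{r-1}$, with equality precisely when a Steiner system $S(k-1,k,N)$ exists. Case (iii) can occur only when $d<\min\{b,k-b\}$.

Our second result concerns arbitrary part sizes. Call $\K$ \emph{flexible} if $a_1=1$ and $\gcd(a_2-1,\dots,a_k-1)=1$.

\begin{theorem}\label{thm:K}
Let $\K$ be a complete $k$-partite $k$-graph and let $1\le d\le k-1$.
\begin{enumerate}[\upshape(i)]
\item For all $\gamma,\xi>0$ and large $n$, every $n$-vertex $k$-graph $\h$ with $\delta_d(\h)\ge(\alpha+\gamma)\binom nr$ has a $\K$-tiling that misses at most $\xi n$ vertices. The constant $\alpha$ is best possible.
\item If $\K$ is flexible, then $t_d(n,\K)/\binom nr$ tends to $\alpha$ for $d\ge2$, and to $\max\{\alpha,2^{1-k}\}$ for $d=1$.
\item We always have $t_d(n,\K)\le(\max\{\alpha,1/2\}+o(1))\binom nr$. Equality holds if $\alpha\ge1/2$, or $\gcd(a_1,\dots,a_k)>1$, or all $a_i$ are odd.
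\end{enumerate}
\end{theorem}

For the remaining $\K$ we do not determine the threshold for perfect tilings; further barriers appear there already for $k=3$ \cite{HZZ}. We first verify the lower bounds, using the constructions of \cite{HZZ,My} in general uniformity.

\begin{proposition}\label{prop:lower}
The lower bounds in \eqref{eq:main} and in Theorem~\ref{thm:K} hold. Moreover, $c_j(n)\ge0$ for all $j$, and Theorem~\ref{thm:main}\,(i) holds.
\end{proposition}

\begin{proof}
Split the vertex set into $A$ and $B$, and take all $k$-sets with at least $j$ vertices in $A$. The minimum $d$-degree is $D_j(|A|,|B|)$. Every copy of $\K$ has at least $j$ parts inside $A$, and hence at least $s_j$ vertices there. Choosing $|A|/n$ slightly below $p_j$ shows that $\alpha$ cannot be lowered in Theorem~\ref{thm:K}.

In the same $k$-graph, every copy of $\Y$ has at least $\max\{j,2j-b\}$ vertices in $A$, so $c_j(n)\ge0$. No $j$-barrier has a $\Y$-factor, which gives the lower bound in \eqref{eq:main}. The only restriction on a $1$-barrier is that the complement of $A$ is $\Y$-free, which gives the value of $c_1(n)$.

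Two disjoint cliques of orders $n/2+O(1)$ not divisible by $m$ give the bound $2^{1-k}$. Finally, take all $k$-sets that meet a set $A$ of size $n/2+O(1)$ in an even number of vertices. The minimum $d$-degree is $(1/2+o(1))\binom nr$, and a copy of $\K$ meets $A$ in an even number of whole parts. There is thus no $\K$-factor if $\gcd(a_1,\dots,a_k)\nmid|A|$, or if $|A|$ and all $a_i$ are odd.
\end{proof}

For the upper bounds we follow the plan of \cite{HZ}, and treat separately the $k$-graphs that resemble the first construction.

\begin{definition}
An $n$-vertex $k$-graph is \emph{$\e$-extremal} if there are $j\in J$ and a vertex set $A$ with $\bigl||A|-p_jn\bigr|\le\e n$ such that at most $\e n^k$ edges have fewer than $j$ vertices in $A$.
\end{definition}

\begin{theorem}[Extremal Case]\label{thm:E}
Given $k,b,d$, there is $\e>0$ such that the following holds for large $n\in m\mathbb N$. If $\h$ is an $\e$-extremal $k$-graph on $n$ vertices and $\delta_d(\h)>\Delta_j(n)+c_j(n)$ for all $j\in J$, then $\h$ has a $\Y$-factor.
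\end{theorem}

For $c>0$, we call an $n$-vertex $k$-graph $\h$ \emph{$c$-linked} if one of the following holds:
\begin{enumerate}[(a)]
\item $\K$ is flexible and $\delta_2(\h)\ge c\binom n{k-2}$;
\item $\K$ is flexible and $\delta_1(\h)\ge(2^{1-k}+c)\binom n{k-1}$;
\item $\delta_1(\h)\ge(1/2+c)\binom n{k-1}$.
\end{enumerate}

\begin{theorem}[Nonextremal Case]\label{thm:NE}
Given $\K$, $d$ and $\e,c>0$, there is $\gamma>0$ such that the following holds for large $n\in m\mathbb N$. If an $n$-vertex $k$-graph $\h$ is $c$-linked, is not $\e$-extremal, and has $\delta_d(\h)\ge(\alpha-\gamma)\binom nr$, then $\h$ has a $\K$-factor.
\end{theorem}

We derive Theorem~\ref{thm:NE} from two lemmas, by the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}.

\begin{lemma}[$\K$-tiling Lemma]\label{lem:T}
For every $\e>0$ there is $\gamma>0$ such that the following holds for every $\xi>0$ and large $n$. If $\h$ has $n$ vertices and $\delta_d(\h)\ge(\alpha-\gamma)\binom nr$, then $\h$ is $\e$-extremal or has a $\K$-tiling that misses at most $\xi n$ vertices.
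\end{lemma}

\begin{lemma}[Absorbing Lemma]\label{lem:A}
For all $c,\theta>0$ there is $\xi>0$ such that the following holds for large $n$. Every $c$-linked $\h$ on $n$ vertices has a set $W$ of at most $\theta n$ vertices such that $\h[W\cup U]$ has a $\K$-factor whenever $U\cap W=\emptyset$, $0\le|U|\le\xi n$ and $m$ divides $|U|$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:NE}]
Let $2\gamma$ be the constant that Lemma~\ref{lem:T} gives for $\e/2$. Take $\theta\ll\gamma,\e$, and let $\xi$ and $W$ be given by Lemma~\ref{lem:A}. Then $\h-W$ is not $\e/2$-extremal, and its minimum $d$-degree is at least $(\alpha-2\gamma)\binom nr$. So it has a $\K$-tiling that misses a set $U$ of at most $\xi n$ vertices. A $\K$-factor of $\h[W\cup U]$ completes this tiling.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:K}]
By averaging, $\delta_i(\h)/\binom{n-i}{k-i}$ is nonincreasing in $i$. Averaging over the $d$-sets outside $A$ shows that an $\e$-extremal $k$-graph has $\delta_d\le(\alpha+O(\e))\binom nr$. Hence Theorem~\ref{thm:K} follows from Proposition~\ref{prop:lower}, Lemma~\ref{lem:T} and Theorem~\ref{thm:NE}.

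The $k$-graph $\K$ associated with $\Y$ is flexible. If $d=1$, then
\[
\alpha\ge1-(1-1/m)^r\ge\frac r{m+r}\ge\frac{k-1}{3k-2}>2^{1-k}.
\]
So for every $d$, a $k$-graph whose minimum $d$-degree reaches the right side of \eqref{eq:main} is $c$-linked for some $c=c(k)>0$. Theorems~\ref{thm:E} and~\ref{thm:NE} and Proposition~\ref{prop:lower} now give \eqref{eq:main} and (i). The assertion on $J$ is part of Lemma~\ref{lem:simplex}, and (ii) and (iii) are proved after Lemma~\ref{lem:low}.
\end{proof}

The main work lies in Lemma~\ref{lem:T}. As in the papers of Alon, Frankl, Huang, R\"odl, Ruci\'nski and Sudakov \cite{AFHRRS} and of Ferber and Jain \cite{FJ} on matchings, linear programming duality reduces it to a tail estimate. When the parts of $\K$ are unequal, this estimate concerns order statistics rather than sums. We prove it in Section~2. Sections~3 and~4 contain the proofs of Lemmas~\ref{lem:T} and~\ref{lem:A}, and Section~5 deals with the extremal case.

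\section{A tail inequality for order statistics}

\subsection{Statement of the inequality}
Put $w_i=a_i/m$ for $i\in[r]$ and $w_{r+1}=1-p_r$. Then $0<w_1\le\dots\le w_{r+1}$ and $\sum w_i=1$. For $x\in[0,\infty)^r$ with decreasing rearrangement $x_{(1)}\ge\dots\ge x_{(r)}$, let
\[
L(x)=w_1x_{(1)}+\dots+w_rx_{(r)}.
\]
In this section a \emph{law} is a probability measure on $[0,\infty)$ with mean at most $1$. Let $\Pi(\nu^1,\dots,\nu^r)=\Pr(L(X)\ge1)$, where the $X_i$ are independent and $X_i$ has law $\nu^i$. For $x>1$, let $\nu_x$ have mass $1/x$ at $x$ and its remaining mass at $0$. Put $\mu_j=\nu_{1/p_j}$, so that $\Pi(\mu_j,\dots,\mu_j)=\alpha_j$.

\begin{theorem}\label{thm:tail}
\begin{enumerate}[\upshape(i)]
\item $\Pi(\nu^1,\dots,\nu^r)\le\alpha$ for all laws $\nu^1,\dots,\nu^r$.
\item If $j\in J$, $x>1$ and $x\ne1/p_j$, then $\Pi(\nu_x,\mu_j,\dots,\mu_j)<\alpha$.
\item If $\Pi(\mu,\dots,\mu)=\alpha$ for a law $\mu$, then $\mu=\mu_j$ for some $j\in J$.
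\end{enumerate}
\end{theorem}

The laws form a weakly compact set, and $\Pi$ is upper semicontinuous because $\{L\ge1\}$ is closed. So (i) and (iii) imply the following.

\begin{corollary}\label{cor:stab}
For every $\e>0$ there is $\gamma>0$ with the following property. If a law $\mu$ satisfies $\Pi(\mu,\dots,\mu)\ge\alpha-\gamma$, then for some $j\in J$,
\[
\mu([0,\e))\ge1-p_j-\e\quad\text{and}\quad\mu\bigl((1/p_j-\e,1/p_j+\e)\bigr)\ge p_j-\e.
\]
\end{corollary}

Let $E_0,E_1,\dots,E_{r+1}$ be independent exponential variables with mean $1$. Define the continuous functions
\[
P(z)=\Pr\Bigl(\sum_{i=1}^{r+1}z_iE_i\le0\Bigr)\quad(z\ne0),\qquad
\Gamma(x)=P(x_1-1,\dots,x_r-1,-1).
\]
We use the following theorem, which was conjectured by Gaffke.

\begin{theorem}[Vlassis and Thomas {\cite[Theorem 1]{VT}}]\label{thm:VT}
If $X_1,\dots,X_r$ are independent, nonnegative and have means at most $1$, then $\Pr(\Gamma(X)\le t)\le t$ for all $t\in[0,1]$.
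\end{theorem}

For $w_1=\dots=w_r$, Theorem~\ref{thm:tail}\,(i) is the sharp form of Feige's inequality \cite{Fu,NW}, whose equality case was studied in \cite{CLZ}. The idea of applying Theorem~\ref{thm:VT} comes from \cite{Fu,NW}. In \cite{Fu}, $\Gamma$ is bounded by Gr\"unbaum's centroid inequality and an extension of it. Our substitute for that step is the next lemma. Let $z^{(j)}\in\mathbb R^{r+1}$ have its first $j$ entries equal to $1/p_j-1$ and the others equal to $-1$.

\begin{lemma}\label{lem:simplex}
Let $\mathcal Z=\{z:z_1\ge\dots\ge z_{r+1}=-1,\ \sum w_iz_i\ge0\}$. The maximum of $P$ on $\mathcal Z$ is $\alpha$, and it is attained exactly at the points $z^{(j)}$ with $j\in J$. Moreover, every $j\in J$ satisfies $j=1$ or $a_j>a_1$.
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:simplex}}
We differentiate with respect to the coefficients $z_i$, as Sz\'ekely and Bakirov \cite{SB} did for Gaussian quadratic forms. We use the divided differences
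\[
f[u,v]=\frac{f(u)-f(v)}{u-v},\qquad f[u,u]=f'(u),\qquad f[-1,0,u]=f[0,u]-f[-1,u].
\]
Suppose that $z$ has entries of both signs. Let $g(u)=g_z(u)>0$ be the density at $0$ of $uE_0+\sum z_lE_l$, that is,
\[
g(u)=\frac1{2\pi}\int_{\mathbb R}\frac{dt}{(1-\mathrm itu)\prod_l(1-\mathrm itz_l)}.
\]
This function of $(z,u)$ is continuous, and it is smooth in those variables that are nonzero. If $z$ has at least three nonzero entries, it is $C^1$ in all variables. Write $\partial_i=\partial/\partial z_i$. Differentiating the Fourier inversion formulas for $P$ and $g$ gives
\begin{equation}\label{eq:der}
\partial_iP=-g(z_i),\qquad\partial_ig(u)=g[u,z_i].
\end{equation}
The first formula always holds, and the second holds if $z_i\ne0$ or $z$ has at least three nonzero entries. Now $P$ is homogeneous of degree $0$ in $z$, and $g$ is homogeneous of degree $-1$ in $(z,u)$. Euler's identity for $P$, for $g(0)$ and for $g(u)$ therefore gives
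\begin{gather}
\sum_iz_ig(z_i)=0,\qquad\sum_ig(z_i)=rg(0),\label{eq:sums}\\
ug'(u)+g(u)+\sum_iz_ig[u,z_i]=0\qquad(u\ne0).\label{eq:ode}
\end{gather}

The key step is to study a second extremal problem, for the ratio $R(z)=g_z(-1)/g_z(0)$.

\begin{claim}\label{clm:crit}
Let $z$ have smallest entry $-1$ and largest entry $x>0$, and call the entries greater than $-1$ free. Suppose that $z$ is a local maximum of $R$ when the free entries vary and $P$ is kept constant. Then $g(y)>g(-1)$ for every entry $y$ with $-1<y<x$.
\end{claim}

\begin{proof}
Fix such an entry $y$. If $z$ has only two nonzero entries, then $y=0$, and \eqref{eq:sums} gives $g(0)=g(x)+g(-1)>g(-1)$. So assume that there are at least three.

Put $\phi=1/g$ and $\chi(u)=\phi[-1,0,u]$. By \eqref{eq:der},
\begin{equation}\label{eq:dphi}
\partial_i\phi(u)=g(z_i)\phi(u)\phi[u,z_i],\qquad\partial_i\log R=g(z_i)\chi(z_i).
\end{equation}
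Since $\partial_iP=-g(z_i)\ne0$, there is a Lagrange multiplier $\lambda$ with $\chi(z_i)=\lambda$ for all free $z_i$. Let $q(u)=q_0+q_1u+\lambda u^2$ agree with $\phi$ at $-1$ and $0$. Then
\begin{equation}\label{eq:chi}
\phi(u)-q(u)=u(u+1)(\chi(u)-\lambda),
\end{equation}
so $q$ agrees with $\phi$ at every entry of $z$. From $\sum_iq(z_i)g(z_i)=r+1$ and \eqref{eq:sums} we obtain $\lambda\sum_iz_i^2g(z_i)=1$. Hence $\lambda>0$, and $q'(u)=2\lambda(u-u_0)$ for some $u_0$. Moreover,
\[
\sum_iz_i\,(1/q)[u,z_i]=-\frac1{q(u)}\sum_iz_ig(z_i)(q_1+\lambda u+\lambda z_i)=-\frac1{q(u)}.
\]
The function $\eta=g-1/q$ vanishes at $0$ and at all entries of $z$. By \eqref{eq:ode}, whenever $uq(u)\ne0$,
\begin{equation}\label{eq:eta}
u\eta'(u)+\eta(u)+\sum_iz_i\eta[u,z_i]=\frac{uq'(u)}{q(u)^2}.
\end{equation}
We deduce the following.
\begin{itemize}
\item[($*$)] If $u_1<u_2$ are consecutive distinct entries of $z$ and $u_1u_2>0$, then $u_1<u_0<u_2$.
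\end{itemize}
Indeed, $q$ is positive at $u_1$ and $u_2$, so this is clear if $q$ has a zero between them. Otherwise put $I(u)=|u|^{-r}\prod_i|u-z_i|$. On $(u_1,u_2)$, equation \eqref{eq:eta} says that $(I\eta)'=Iq'/q^2$. Since $I\eta$ vanishes at both ends, Rolle's theorem gives ($*$).

Suppose that $0$ is an entry. Then $\chi(0)=\lambda$, so $\eta'(0)=0$. Dividing \eqref{eq:eta} by $u$ and letting $u\to0$, we get $u_0=0$. By ($*$) we must have $y=0$, and $q(y)<q(-1)$, as required.

Now suppose that $0$ is not an entry. By ($*$), the distinct entries are exactly $-1,y,x$. Denote their multiplicities by $n_{-1},n_y,n_x$. If $y>0$, then $u_0>y$, and again $q(y)<q(-1)$. It remains to exclude the possibility that $y<0$ and $q(y)\ge q(-1)$. In this case $-1<u_0\le(y-1)/2$, so
\begin{equation}\label{eq:qprime}
q'(y)\ge\lambda(1+y),\qquad q'(x)<2\lambda(1+x).
\end{equation}
The first identity in \eqref{eq:sums} gives
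\begin{equation}\label{eq:bal}
\frac{n_xx}{q(x)}=\frac{n_y|y|}{q(y)}+\frac{n_{-1}}{q(-1)}\ge\frac{(n_y+1)|y|}{q(y)}.
\end{equation}
For $u\in\{x,y\}$, equation \eqref{eq:eta} reads $(n_u+1)\eta'(u)=q'(u)/q(u)^2$. Together with \eqref{eq:chi}, this yields
\begin{equation}\label{eq:chiprime}
\chi'(u)=\frac{\phi'(u)-q'(u)}{u(u+1)}=-\frac{q'(u)}{(n_u+1)u(u+1)}.
\end{equation}

We compute the Hessian of the Lagrangian $\Lambda=\log R+\lambda P$ in the free variables. Its first derivatives are $\partial_i\Lambda=g(z_i)(\chi(z_i)-\lambda)$. By \eqref{eq:dphi}, $(\partial_l\chi)(u)=g(z_l)F_l[-1,0,u]$, where $F_l(u)=\phi(u)\phi[u,z_l]$. At the points $-1,0,z_i$, the function $F_l$ agrees with the cubic $q(u)q[u,z_l]$, with one exception: if $z_i=z_l$, then its value at $z_i$ has the extra term $q(z_i)(\phi'(z_i)-q'(z_i))$. Consequently
\[
\partial_l\partial_i\Lambda=g(z_i)g(z_l)\bigl(2\lambda q_1+\lambda^2(z_i+z_l-1)\bigr)
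+(\one_{z_i=z_l}+\one_{i=l})\,g(z_i)\chi'(z_i).
\]
Define a vector $v$ by $v_i=q(y)$ for one index with $z_i=y$, by $v_i=-q(x)/n_x$ whenever $z_i=x$, and by $v_i=0$ otherwise. Then $\sum_iv_ig(z_i)=0$. Thus $v$ is tangent to the level set of $P$, and the first term of the Hessian contributes nothing on $v$. By \eqref{eq:qprime}--\eqref{eq:chiprime},
\begin{align*}
\sum_{i,l}v_iv_l\,\partial_l\partial_i\Lambda
&=2q(y)\chi'(y)+\Bigl(1+\frac1{n_x}\Bigr)q(x)\chi'(x)\\
&=\frac{2q(y)q'(y)}{(n_y+1)|y|(1+y)}-\frac{q(x)q'(x)}{n_xx(1+x)}
>\frac{2\lambda q(y)}{(n_y+1)|y|}-\frac{2\lambda q(x)}{n_xx}\ge0.
\end{align*}
This violates the second-order condition for a constrained local maximum.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:simplex}]
Every point of $\mathcal Z$ has a positive entry, and $P(z)\to0$ as $z_1\to\infty$. So the maximum is attained and lies in $(0,1)$. Every maximizer satisfies $\sum w_iz_i=0$, since otherwise $(z-t\one)/(1+t)$ is a better point for small $t>0$.

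Put $\sigma_i(z)=g_z(z_i)/(rg_z(0))$. By \eqref{eq:sums}, $\sum\sigma_i(z)=1$ and $\sum\sigma_i(z)z_i=0$. Fix a maximizer $z$, and let $j$ be the number of its entries greater than $-1$. For small $|t|$, the point $(z+tz^{(j)})/(1+t)$ lies in $\mathcal Z$. Differentiating $P$ at $t=0$ gives $\sigma_1(z)+\dots+\sigma_j(z)=p_j$. Hence
\begin{equation}\label{eq:wbar}
\frac{R(z)}r=\sigma_{r+1}(z)=\bar w,\qquad\text{where }\bar w=\frac{1-p_j}{r+1-j}\ge w_j.
\end{equation}

Let $z'$ maximize $R$ on the compact set
\[
\Omega=\{z'\in[-1,\infty)^j\times\{-1\}^{r+1-j}:P(z')=P(z)\}.
\]
We may assume that $z'$ is nonincreasing. Let $i\le j$ be the multiplicity of its largest entry, which is positive. By Claim~\ref{clm:crit},
\begin{equation}\label{eq:sig}
\sigma_l(z')\ge R(z')/r\ge R(z)/r=\bar w\qquad\text{for all }l>i,
\end{equation}
and the first inequality is strict if $z'_l>-1$. Put $S_l=\sigma_1(z')+\dots+\sigma_l(z')$. By \eqref{eq:sig} and \eqref{eq:wbar}, we have $S_l\le1-(r+1-l)\bar w\le p_l$ for $i\le l\le j$. Summation by parts gives
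\[
\sum_lw_lz'_l=\sum_l(w_l-\sigma_l(z'))z'_l=\sum_{l=i}^j(p_l-S_l)(z'_l-z'_{l+1})\ge0.
\]
Thus $z'\in\mathcal Z$, and $z'$ also maximizes $P$, so the sum is zero. As $z'_i>z'_{i+1}$, this forces $S_i=p_i$, and hence equality throughout \eqref{eq:sig}. It follows that $z'$ has only two distinct entries and that $R(z')=R(z)$. By the latter fact we could have chosen $z'=z$. Therefore $z$ has only two distinct entries, that is, $z=z^{(j)}$.

For every $j\in[r]$, the ratio $(E_1+\dots+E_j)/(E_1+\dots+E_{r+1})$ is distributed as the $j$th smallest of $r$ independent uniform points of $[0,1]$. Hence $P(z^{(j)})=\alpha_j$, and the first assertion follows.

Finally, suppose that $j\in J$, $j\ge2$ and $a_1=a_j$. Let $z=z^{(j)}$ and $x=z_1$. By \eqref{eq:wbar}, $g(x)/g(-1)=p_j/(j\bar w)\le1$. So \eqref{eq:ode} gives
\[
(j+1)xg'(x)=-g(x)+(r+1-j)g[x,-1]<0.
\]
Replace $z_1$ by $x+t$ and $z_j$ by $x-t$. For small $t>0$ the resulting point $z(t)$ lies in $\mathcal Z$, and $\frac d{dt}P(z(t))=g_{z(t)}(x-t)-g_{z(t)}(x+t)>0$. This contradicts the maximality of $P(z)$.
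\end{proof}

\subsection{Proof of Theorem~\ref{thm:tail}}
Call $x\in[0,\infty)^r$ \emph{special} if, for some $j\in J$, it has $j$ entries equal to $1/p_j$ and all other entries zero. By Lemma~\ref{lem:simplex}, $L(x)\ge1$ implies $\Gamma(x)\le\alpha$, with equality only if $x$ is special. So (i) follows from Theorem~\ref{thm:VT}.

For (ii), suppose that $\Pi(\nu_x,\mu_j,\dots,\mu_j)=\alpha$. Let $\pi$ and $\pi'$ be the probabilities of $L(X)\ge1$ given $X_1=0$ and $X_1=x$, respectively. Then $\alpha=\pi+(\pi'-\pi)/x$. Since $\pi=\Pr(\Bin(r-1,p_j)\ge j)<\alpha$, we have $\pi'>\pi$.

Assume first that no possible outcome with $X_1=x$ is special. Replace $\nu_x$ by $\nu_{x'}$, where $x'$ is slightly smaller than $x$. By continuity, $\Pr(\Gamma(X)\le\alpha)\ge\pi+(\pi'-\pi)/x'>\alpha$, contrary to Theorem~\ref{thm:VT}.

Otherwise, since $x\ne1/p_j$, we have $1\in J$, $x=1/p_1$ and $j\ge2$. Put $f(t)=\Pr(\Bin(t,p_j)<j)$. The ratio
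\[
f(t+1)/f(t)=1-p_j\Pr\bigl(\Bin(t,p_j)=j-1\mid\Bin(t,p_j)<j\bigr)
\]
is nonincreasing in $t$ and equals $1$ at $t=0$. As $f(0)=1$ and $f(r)=1-\alpha=(1-p_1)^r$, we get $f(r)/f(r-1)<1-p_1$. But then
\[
1-\Pi(\nu_x,\mu_j,\dots,\mu_j)=(1-p_1)f(r-1)>1-\alpha,
\]
a contradiction.

For (iii), note that $\mu$ has mean exactly $1$. Otherwise, mixing it with a small mass at $1/p_1$ would contradict (i). If a law $\nu^i$ has mean $1$ and a bounded density with respect to $\mu$, then $\mu$ is a proper convex combination of $\nu^i$ and another law. By (i) and multilinearity, $\Pi(\nu^1,\dots,\nu^r)=\alpha$ for any $r$ such laws, and by semicontinuity the same holds for their weak limits. These limits include every mean-one law on a finite subset of the support of $\mu$. To see this, spread each atom over a small neighborhood according to $\mu$, and correct the mean by a vanishing amount of mass from $\mu$ on the appropriate side of $1$.

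Since $L(1,\dots,1)<1$, the point $1$ is therefore not in the support. Take any $u<1<v$ in the support, and let all $X_i$ have the mean-one law on $\{u,v\}$. Then $\Pr(L(X)\ge1)=\alpha$, and $\Gamma(X)$ takes finitely many values. By Theorem~\ref{thm:VT}, some point of $\{u,v\}^r$ is special. Thus $v=1/p_j$ for some $j\in J$, and $u=0$ if $j<r$. If $j=r$, then $L(X)\ge1$ only at $(v,\dots,v)$, so $((1-u)/(v-u))^r=v^{-r}$, and again $u=0$.

The support thus consists of $0$ and of points $1/p_j$ with $j\in J$. If it contained two such points $1/p_j$ and $1/p_{j'}$, then $\Pi(\mu_{j'},\mu_j,\dots,\mu_j)=\alpha$, contrary to (ii). Hence $\mu=\mu_j$.\qed

\section{Proof of Lemma~\ref{lem:T}}

We need two standard tools. The first is the counting form of a theorem of Erd\H os \cite{Er}. A \emph{$q$-box} in $V^f$ is a product of $f$ pairwise disjoint $q$-subsets of $V$.

\begin{fact}\label{fact:box}
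For all $f,q\in\mathbb N$ and $\zeta>0$ there is $\beta>0$ such that, if $|V|=n$ is large, every subset of $V^f$ of size at least $\zeta n^f$ contains at least $\beta n^{fq}$ $q$-boxes.
\end{fact}

The second is the weak regularity lemma (see \cite{Chung}), after the sparse and the irregular $k$-tuples of clusters have been discarded.

\begin{fact}\label{fact:reg}
For every $\rho>0$ there are $\rho'>0$ and $t_0$ such that the following holds for every $k$-graph $\h$ of large order $n$. There are disjoint clusters $V_1,\dots,V_t$ of equal size, with $t\le t_0$, that cover all but $\rho n$ vertices, and there is a $k$-graph $\R$ on $[t]$, such that:
\begin{enumerate}[\upshape(1)]
\item all but $\rho n^k$ edges of $\h$ are \emph{regular}, meaning that they are transversals of the clusters of an edge of $\R$;
\item any subsets $U_1,\dots,U_k$ of the $k$ clusters of an edge of $\R$, each of size at least $\rho|V_1|$, span at least $\rho'|U_1|\cdots|U_k|$ transversal edges.
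\end{enumerate}
\end{fact}

\begin{proof}[Proof of Lemma~\ref{lem:T}]
Choose $\gamma\ll\e'\ll\e,1/m$. Given $\xi<1$, apply Fact~\ref{fact:reg} with $\rho\ll\gamma,\xi$. Consider nonnegative weights on the ordered edges of $\R$, where a weight $h$ on $(i_1,\dots,i_k)$ puts load $ha_l/m$ on $i_l$. We maximize the total weight subject to every vertex of $\R$ having load at most $1$.

Suppose that the maximum is at least $(1-\xi/2)t$. For each ordered edge of weight $h$, greedily choose $\lfloor(1-\rho)h|V_1|/m\rfloor$ disjoint copies of $\K$ whose $l$th part lies in $V_{i_l}$. At least $\rho|V_1|$ vertices of every cluster remain unused, so (2) and Fact~\ref{fact:box} make this possible. The resulting tiling misses at most $\xi n$ vertices.

Otherwise, duality gives $y:[t]\to[0,\infty)$ with mean less than $1-\xi/2$ such that $\sum_la_ly(i_l)\ge m$ for all ordered edges of $\R$. Give each vertex of $\h$ the value of its cluster, or $0$ if it lies in none. Let $U$ consist of $\lceil\xi n/4\rceil$ vertices of smallest value, and let $y_0$ be the largest value on $U$. Then $(1-\xi/4)y_0\le1-\xi/2$, so $y_0<1$. Define
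\[
x(v)=\frac{\max\{y(v)-y_0,0\}}{1-y_0}.
\]
The numerator has mean at most $1-\xi/2-y_0+\xi y_0/4\le1-y_0$. Hence the distribution $\mu$ of $x(v)$, for a uniformly random vertex $v$, has mean at most $1$. Also $x$ vanishes on $U$. Since $y\le y_0+(1-y_0)x$, every ordering $v_1,\dots,v_k$ of a regular edge satisfies
\begin{equation}\label{eq:cover}
\sum_{l=1}^k\frac{a_l}m\,x(v_l)\ge1.
\end{equation}

By (1) and averaging, some $d$-set $S\subseteq U$ lies in at least $(\alpha-2\gamma)\binom nr$ regular edges. Apply \eqref{eq:cover} to these edges, listing $S$ last and the other vertices in decreasing order of $x$. This shows that $\Pi(\mu,\dots,\mu)\ge\alpha-3\gamma$. By Corollary~\ref{cor:stab}, there is $j\in J$ such that the disjoint sets
\[
A=\{v:|x(v)-1/p_j|<\e'\},\qquad B=\{v:x(v)<\e'\}
\]
have sizes at least $(p_j-\e')n$ and $(1-p_j-\e')n$, respectively.

Suppose that a regular edge inside $A\cup B$ has fewer than $j$ vertices in $A$. If we list these vertices first, the left side of \eqref{eq:cover} is at most $1-a_j/s_j+\e'<1$, which is impossible. So at most $(\rho+2\e')n^k$ edges have fewer than $j$ vertices in $A$, and $\h$ is $\e$-extremal.
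\end{proof}

\section{Proof of Lemma~\ref{lem:A}}

We combine the lattices of Keevash and Mycroft \cite{KM} with blow-ups, in the spirit of \cite{Lang}. A set $W$ \emph{absorbs} an $m$-set $T$ if $W\cap T=\emptyset$ and both $\h[W]$ and $\h[W\cup T]$ have $\K$-factors. A \emph{profile} in a $k$-graph $\G$ is a vector $(|\varphi^{-1}(v)|)_{v\in V(\G)}$, where $\varphi:\K\to\G$ is a homomorphism.

\begin{claim}\label{clm:gadget}
Let $\h$ be $c$-linked. There are $c_1=c_1(c,\K)>0$ and a $k$-graph $\G$ on $[f]$, with $m\le f=O(1)$, such that:
\begin{enumerate}[\upshape(1)]
\item every vertex of $\h$ lies in at least $c_1n^{m-1}$ $m$-sets that span a copy of $\K$;
\item every injection $[m]\to V(\h)$ extends to at least $c_1n^{f-m}$ embeddings of $\G$;
\item $\one_{[m]}$ lies in the lattice generated by the profiles in $\G$.
\end{enumerate}
\end{claim}

\begin{proof}
First suppose that (a) or (b) holds. Since $a_1=1$, Fact~\ref{fact:box} applied to the link of a vertex gives (1). Take $c'\ll c$, and call $u$ and $w$ \emph{close} if $\deg(\{u,w\})\ge c'n^{k-2}$. Under (a), all pairs are close. If $u$ is close to $h$ vertices, then $\deg(u)\le\binom h{k-1}+c'n^{k-1}$, so under (b) we have $h\ge(1/2+c')n$. In both cases, any two vertices $u,v$ have $\Omega(n)$ common close vertices. Hence they are joined by $\Omega(n^{2k-3})$ paths consisting of an edge through $u$ and an edge through $v$ that meet in a single third vertex.

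Form $\G$ by joining $i$ to $i+1$ by such a path for each $i<m$, using new vertices each time. Then (2) holds. If $u,v$ lie in an edge of $\G$, map the parts of $\K$ to the vertices of this edge, sending the first and the $i$th part to $u,v$ in either order. The two profiles differ by $(a_i-1)(\one_u-\one_v)$. As $\K$ is flexible and $\G$ is connected, the lattice contains every $\one_u-\one_v$. It also contains a vector with sum $m$, so (3) holds.

Now suppose that (c) holds. More than half of all $(k-1)$-sets have degree at least $cn/2$. So for each vertex $v$ there are $\Omega(n^k)$ tuples $(u_1,\dots,u_k)$ such that both $u_1u_2\cdots u_k$ and $vu_2\cdots u_k$ are edges, and Fact~\ref{fact:box} gives (1). Let $\G$ consist of the edge $\{m+1,\dots,m+k\}$ and, for each $i<m+k$, the edges $S_i\cup\{i\}$ and $S_i\cup\{i+1\}$, where $S_i$ is a new $(k-1)$-set. Any two links in $\h$ share $\Omega(n^{k-1})$ sets, so (2) holds. Splitting one part of $\K$ between $i$ and $i+1$ shows that $\one_i-\one_{i+1}$ lies in the lattice. Some profile is supported on $[m+k]$, so (3) follows.
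\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:A}]
Write $\one_{[m]}=\mathbf x-\mathbf y$, where $\mathbf x$ and $\mathbf y$ are nonempty sums of profiles. Let $M_0=\sum_vy_v$, and let $q$ exceed all entries of $\mathbf x$. Choose $\zeta\ll c_1$, and let $\beta$ be given by Fact~\ref{fact:box}. View the embeddings of $\G$ as a set $\mathcal P\subseteq V(\h)^f$. Call an embedding \emph{rich} if it lies in at least $\beta n^{f(q-1)}$ $q$-boxes contained in $\mathcal P$. Fewer than $\zeta n^f$ embeddings are not rich, since otherwise Fact~\ref{fact:box} would find a rich one among them.

Call an $m$-tuple \emph{good} if it extends to a rich embedding. By Claim~\ref{clm:gadget}\,(2), all but $(\zeta/c_1)n^m$ tuples of distinct vertices are good. Let $T$ be good, fix a rich extension, and let $U_1\times\dots\times U_f\subseteq\mathcal P$ be a $q$-box containing it. Choose $y_v$ vertices from each $U_v$, avoiding the extension. The chosen set absorbs $T$, because the box spans a blow-up of $\G$ and both $\mathbf y$ and $\mathbf x$ are sums of profiles. A given $M_0$-set arises from $O(n^{f(q-1)-M_0})$ boxes. So $T$ has $\Omega(n^{M_0})$ absorbing $M_0$-sets.

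Next let $T=\{v_1,\dots,v_m\}$ be arbitrary. By Claim~\ref{clm:gadget}\,(1), there are at least $c_1^mn^{m(m-1)}$ arrays of vertices, with $m$ rows and $m-1$ columns, whose $i$th row spans a copy of $\K$ with $v_i$. As $\zeta\ll c_1$, in at least half of them the entries are distinct and outside $T$, and all columns are good. Add to such an array disjoint absorbing sets for its columns, avoiding $T$. The resulting set absorbs $T$: we tile by columns when $T$ is absent, and by rows when it is present. Hence, for some constants $M$ and $\beta'>0$, every $m$-set has at least $\beta'n^M$ absorbing $M$-sets.

Finally, select each $M$-set independently with probability $\kappa n^{1-M}$, where $\kappa\ll\beta',\theta,1/M$. By the inequalities of Chernoff and Markov, some outcome has at most $2\kappa n$ sets, at most $3\kappa^2n$ intersecting pairs, and at least $\kappa\beta'n/2$ absorbing sets for each $m$-set. Discard one set from each intersecting pair and all sets without a $\K$-factor, and let $W$ be the union of the rest. Then $|W|\le\theta n$, and each $m$-set retains at least $\xi n$ absorbing sets, where $\xi=\kappa\beta'/4$. Given $U$, we split it into $m$-sets and assign a different absorbing set to each.
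\end{proof}

\section{Proof of Theorem~\ref{thm:E}}

In this section all implied constants depend only on $k$. We use two known results.

\begin{theorem}[Frankl and F\"uredi \cite{FF}]\label{thm:FF}
For $0\le b<k$, a $\Y_{k,b}$-free $k$-graph on $n$ vertices has $O(n^{\max\{b,k-b-1\}})$ edges.
\end{theorem}

\begin{theorem}[Daykin and H\"aggkvist \cite{DH}]\label{thm:DH}
An $m$-partite $m$-graph with parts of size $t$ has a perfect matching if every vertex has degree at least $(1-1/m)t^{m-1}$.
\end{theorem}

Fix $j\in[r]$ with $j=1$ or $j>b$. By Lemma~\ref{lem:simplex}, this covers all $j\in J$. Write $s=s_j$ and $p=p_j$. Given disjoint vertex sets $A$ and $B$, the \emph{type} of a $k$-set $e\subseteq A\cup B$ is $|e\cap A|$. An edge of type less than $j$ is \emph{low}, and a non-edge of type $j$ is \emph{missing}. Let $\cL$ and $\M$ be the families of low edges and of missing sets. A copy of $\Y$ in $\h[A\cup B]$ is \emph{deficient} if it has fewer than $s$ vertices in $A$.

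For a family $\mathcal F$, let $\|\mathcal F\|$ be the average, over all $d$-sets $S\subseteq B$, of the number of members of $\mathcal F$ that contain $S$. A set of type at most $j$ has at least $d$ vertices in $B$. So if $|B|=\Theta(n)$, then $\|\mathcal F\|=\Theta(|\mathcal F|/n^d)$ for all $\mathcal F\subseteq\cL\cup\M$.

\begin{lemma}\label{lem:low}
Suppose that $n/(2m)\le|A|,|B|\le n$, that $n$ is large, and that there is no deficient copy.
\begin{enumerate}[\upshape(1)]
\item If $j>b$, then $|\cL|=O(|\M|/n)+O(n^{j-1})$. The second term can be omitted if $j\le k-b$.
\item Let $j=1$. If $b\le k-2$, then $|\cL|=O(n^{k-2})$. If $b=k-1$, then every $d$-set lies in at most $\frac1r\binom{|B|}{r-1}$ low edges.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j=1$ the low edges form a $\Y$-free $k$-graph on $B$. When $b=k-1$, this means that each $(k-1)$-set lies in at most one of them. Together with Theorem~\ref{thm:FF}, this proves (2).

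Let $j>b$, and let $e$ be a low edge of type $i\ge b+j-k$. Assign to $e$ a $b$-set $T\subseteq e$ with $|T\cap A|=\min\{i,b\}$. No edge of type at most $j$ meets $e$ exactly in $T$, since the number of vertices of $A$ in the resulting copy would be at most
\[
i+j-\min\{i,b\}\le\max\{j,2j-b-1\}<s.
\]
So every low edge through $T$ meets $e\setminus T$, and there are $O(n^{k-b-1})$ such edges. On the other hand $|T\cap B|\le k-j$, so $\Omega(n^{k-b})$ sets of type $j$ meet $e$ exactly in $T$, and all of them are missing. Summing over the assigned sets $T$, we find that $O(|\M|/n)$ low edges have type at least $b+j-k$. If $j\le k-b$, there are no other low edges.

Now let $i<b+j-k$, so that $i<b$. The link in $B$ of each $i$-subset of $A$ is $\Y_{k-i,b-i}$-free. By Theorem~\ref{thm:FF}, the number of edges of type $i$ is $O(n^{i+\max\{b-i,k-b-1\}})=O(n^{j-1})$.
\end{proof}

A $j$-barrier $\h$, with $B=V(\h)\setminus A$, satisfies $\delta_d(\h)\le\Delta_j(n)+\|\cL\|-\|\M\|$. Thus Lemma~\ref{lem:low}\,(1) proves Theorem~\ref{thm:main}\,(ii) and (iii).

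\begin{proof}[Proof of Theorem~\ref{thm:E}]
Choose $1/n\ll\e\ll\rho\ll1/k$. Let $j\in J$ and $A_0$ witness that $\h$ is $\e$-extremal, and put $V=V(\h)$ and $B_0=V\setminus A_0$. We first reclassify the vertices. We then construct four disjoint $\Y$-tilings whose union is perfect.

For $v\in V$, let $i(v)$ be the least $i<j$ such that at least $\rho n^{k-1}$ edges $e\ni v$ satisfy $|(e\setminus\{v\})\cap A_0|=i$. If there is no such $i$, put $i(v)=j$. Define
\[
B=\{v:i(v)=j\},\qquad A=\{v:i(v)=j-1\},\qquad Z=\{v:i(v)\le j-2\}.
\]

\begin{claim}\label{clm:clean}
The sets $A\triangle A_0$, $B\triangle B_0$ and $Z$ have size $O(\sqrt\e n)$. With respect to $(A,B)$, every vertex of $A\cup B$ lies in $O(\rho n^{k-1})$ low edges. There is a set $X\subseteq A$ of size $O(\sqrt\e n)$ such that every vertex of $(A\setminus X)\cup B$ lies in $O(\rho n^{k-1})$ missing sets.
\end{claim}

\begin{proof}
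We first work with $(A_0,B_0)$. A $d$-set in $B_0$ has degree at least $(\alpha-\e)\binom nr$, and it lies in at most $(\alpha+O(\e))\binom nr$ sets of type at least $j$. There are at most $\e n^k$ low edges. Summing over these $d$-sets shows that $O(\e n^k)$ sets are missing.

Call a vertex \emph{typical} if it lies in at most $\sqrt\e n^{k-1}$ low edges and missing sets. All but $O(\sqrt\e n)$ vertices are typical. Typical vertices of $A_0$ belong to $A$, and typical vertices of $B_0$ belong to $B$. This proves the first assertion. Passing from $(A_0,B_0)$ to $(A,B)$ therefore affects only $O(\sqrt\e n^{k-1})$ of the $(k-1)$-sets, and the second assertion follows from the definition of $i(v)$.

Let $X$ be the set of vertices of $A$ that are not typical. It remains to consider $v\in B$. Repeat the summation above over the $d$-sets $\{v\}\cup S$ with $S\subseteq B_0\setminus\{v\}$. At most $j\rho n^{k-1}$ edges through $v$ have fewer than $j$ other vertices in $A_0$. So $O(\rho n^{k-1})$ non-edges through $v$ have exactly $j$ other vertices in $A_0$, as required.
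\end{proof}

From now on, types refer to $(A,B)$. Give each vertex a weight by
\[
\omega(v)=0\quad(v\in B),\qquad\omega(v)=s-s_{i(v)+1}+1\quad(v\in A\cup Z).
\]
Thus $\omega=1$ on $A$ and $2\le\omega\le s$ on $Z$. As we shall see, $v$ can take the place of $\omega(v)$ vertices of $A$ in a tiling. Put $l=pn-\omega(V)$. This is an integer, and $|l|=O(\sqrt\e n)$.

\begin{claim}\label{clm:def}
If $l\ge1$, then $\h[A\cup B]$ contains $l$ disjoint deficient copies.
\end{claim}

\begin{proof}
Let $h=l-1+|Z|$. If $h=0$, then $V=A\cup B$ and $|A|=pn-1$. The degree condition says that $\h$ is not a $j$-barrier, so a deficient copy exists. Assume now that $h\ge1$.

Put $\pi_i=\Pr(\Bin(r-1,p)\ge i)$ and $\theta=\pi_{j-1}-\pi_j>0$, so that $\alpha=\pi_j+p\theta$. Let $v\in Z$. If one entry of $x\in[0,\infty)^r$ equals $\omega(v)/p$ and at least $i(v)$ others equal $1/p$, then $L(x)\ge(\omega(v)+s_{i(v)+1}-1)/s=1$. So Theorem~\ref{thm:tail}\,(ii) gives $\pi_j+(\pi_{i(v)}-\pi_j)p/\omega(v)<\alpha$. Equivalently,
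\begin{equation}\label{eq:strict}
\omega(v)\theta+\pi_j-\pi_{i(v)}>0.
\end{equation}
There are only boundedly many possible left sides. Let $\kappa>0$ be the minimum of these values and $\theta$. If $j=1$, then $Z=\emptyset$ and $\kappa=\theta$.

By the definition of $i(v)$ and Claim~\ref{clm:clean}, a $d$-subset of $B$ lies on average in at most $(\pi_{i(v)}+O(\rho))\binom n{r-1}$ edges through a given $v\in Z$. Hence
\begin{equation}\label{eq:avg}
\delta_d(\h)\le D_j(|A|,|B|)+\|\cL\|-\|\M\|+\sum_{v\in Z}(\pi_{i(v)}+O(\rho))\binom n{r-1}.
\end{equation}
When $(x,y)$ is within $O(\sqrt\e n)$ of $(pn,n-pn)$, we have
\begin{align*}
D_j(x,y)-D_j(x-1,y+1)&=(\theta+O(\sqrt\e))\tbinom n{r-1},\\
D_j(x,y)-D_j(x,y-1)&=(\pi_j+O(\sqrt\e))\tbinom n{r-1}.
\end{align*}
We pass from $(pn-1,n-pn+1)$ to $(|A|,|B|)$ by $l-1+\omega(Z)$ steps of the first kind and $|Z|$ steps of the second. Therefore \eqref{eq:strict} and \eqref{eq:avg} imply
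\begin{equation}\label{eq:gain}
1\le\delta_d(\h)-\Delta_j(n)\le\|\cL\|-\|\M\|-(\kappa-O(\rho))\,h\binom n{r-1}.
\end{equation}

Suppose that a maximal family of disjoint deficient copies has fewer than $l$ members, and let $W$ be its vertex set. Then $|W|\le mh$, so by Claim~\ref{clm:clean} only $O(\rho hn^{k-1})$ low edges meet $W$. We bound the other low edges by applying Lemma~\ref{lem:low} to $A\setminus W$ and $B\setminus W$. If $b\le k-2$, we obtain
\[
\|\cL\|\le\|\M\|+O(n^{r-2})+O(\rho hn^{r-1}),
\]
and the right side of \eqref{eq:gain} is negative. If $b=k-1$, then $j=1$ and $\kappa=\theta=(1-p)^{r-1}$. The right side of \eqref{eq:gain} is then at most
\[
\Bigl(\frac1r-(1-O(\rho))h\Bigr)\theta\binom n{r-1}.
\]
This is negative for $r\ge2$, and less than $1$ for $r=1$. In all cases we have a contradiction.
\end{proof}

\medskip\noindent\textbf{The tiling $\mathcal Q$.}
Let $\mathcal Q$ consist of $\max\{l,0\}$ disjoint deficient copies. Each has weight between $0$ and $s-1$.

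\medskip\noindent\textbf{The tiling $\R$.}
We cover the remaining vertices of $X\cup Z$ one at a time. Let $v$ be the next one, and let $i=i(v)$. Only $O(\sqrt\e n)$ vertices have been used. So the link of $v$ has at least $\rho n^{k-1}/2$ sets of unused vertices with $i$ vertices in $A$ and the rest in $B$. By Fact~\ref{fact:box}, these sets contain a complete $(k-1)$-partite $(k-1)$-graph with parts of size two, of which $i$ lie in $A$ and the others in $B$. Choose two of its edges that share $b-1$ vertices, $\min\{i,b-1\}$ of them in $A$. Together with $v$ they form a copy of $\Y$ of weight
\[
\omega(v)+2i-\min\{i,b-1\}=\omega(v)+s_{i+1}-1=s.
\]
Let $\R$ be the family of these copies.

\medskip\noindent\textbf{The tiling $\mathcal S$.}
Let $U\subseteq(A\setminus X)\cup B$ be the set of vertices not yet covered, and put $e_0=|U\cap A|-p|U|=\omega(U)-p|U|$. We started with $\omega(V)-pn=-l$. Removing a member of $\mathcal Q$ raises this difference by an integer in $[1,s]$, and removing a member of $\R$ does not change it. Hence $e_0$ is an integer with $0\le e_0=O(\sqrt\e n)$.

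Almost all sets of type $j$ are edges. By Fact~\ref{fact:box}, we can greedily find $e_0$ disjoint copies of $\Y$ in $U$, each formed by two edges of type $j$ with $\min\{j,b\}-1$ common vertices in $A$. This requires $b$ common vertices in $B$ when $j=1$, and one when $j>b$; both numbers are at most $k-j$. Each of these copies has $s+1$ vertices in $A$. Let $\mathcal S$ be their family.

\medskip\noindent\textbf{The tiling $\mathcal T$.}
The uncovered sets $A'\subseteq A\setminus X$ and $B'\subseteq B$ now have sizes $st$ and $(m-s)t$ for some integer $t\ge n/(2m)$. Mark $s$ vertices of $\Y$ so that each edge contains exactly $j$ of them. To do this, mark one common vertex if $j=1$. If $j>b$, mark all common vertices and $j-b$ further vertices of each edge.

Split $A'$ into classes of size $t$ indexed by the marked vertices, and split $B'$ into classes of size $t$ indexed by the unmarked ones. Consider the $m$-partite $m$-graph on these classes whose edges are the transversals that form a copy of $\Y$ according to the indexing. A transversal fails to be an edge only if one of two prescribed $k$-subsets is missing. By Claim~\ref{clm:clean}, every vertex therefore has degree at least $(1-O(\rho))t^{m-1}$. Theorem~\ref{thm:DH} gives a perfect matching, which is a $\Y$-factor $\mathcal T$ of $\h[A'\cup B']$.

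The union $\mathcal Q\cup\R\cup\mathcal S\cup\mathcal T$ is a $\Y$-factor of $\h$.
\end{proof}

\end{document}
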